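# The Lie algebra of chiral primaries on $S^N(X)$ at finite $N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jevicki, Mihailescu and Ramgoolam associated a Lie superalgebra to the chiral primaries of the orbifold CFT on $S^N(X)$, $X=T^4$ or $K3$, and their conjugates. They computed its leading terms at large $N$. We determine its action on the chiral primary states exactly, for every $N$. The untwisted operators give $N$ commuting copies of $sl(8|8)$ or $sl(24)$. One twist-two operator enlarges this to the full special linear algebra of the space of chiral primaries, and closure takes exactly $2N-2$ insertions of that operator and its conjugate. On the whole Hilbert space of the CFT the algebra is infinite dimensional. It acts as the full special linear algebra on every irreducible subspace that overlaps a spinning long string. The exclusion principle is the mechanism behind both results.

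## 1. Introduction

In the AdS/CFT correspondence [1], single-particle supergravity states on $AdS_3\times S^3\times X$ are matched with single-cycle chiral primaries of the orbifold $S^N(X)$, subject to a stringy exclusion principle [2]. Jevicki, Mihailescu and Ramgoolam [3] (hereafter JMR), continuing [4], proposed to organize the dynamics by the Lie superalgebra $\mathfrak g$ generated by the corresponding creation and annihilation operators. They suggested that its untwisted part, with one operator adjoined, is $U(8|8)$. In the twisted sector they found the leading commutators in $1/N$ and left the full set of terms open. They also asked how stringy states represent the algebra.

The ring formed by the creation operators is now well understood. It is the cohomology ring of the Hilbert scheme $X^{[N]}$ [5,6]. Its correlators and finite $N$ relations are studied in [7–10], and non-extremal three-point functions at large $N$ in [11]. The $W$-algebra of [12] combines cup products with operators that change $N$. These works do not close the algebra with the conjugates included. The closest result which does is that of Looijenga, Lunts and Verbitsky [13,14]. It covers the classes of degree two, which for $K3$ generate $so(4,21)$ for every $N\ge2$.

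Here we treat all the generators. Let $\mathcal H_N$ be the space of chiral primary states, and write $sl(K)$ for the supertraceless operators on a graded space $K$. We find

$$
\mathfrak g\big|_{\mathcal H_N}=sl(\mathcal H_N)\qquad\text{for every }N. \tag{1.1}
$$

Twists one and two suffice, and we find the exact order at which each interaction vertex first appears. Beyond the chiral primaries, we show that $\mathfrak g|_K=sl(K)$ for every irreducible subspace $K$ of a level of the CFT which overlaps a maximally twisted state with nonzero left and right spins. For $T^4$ the spin condition can be dropped.

The idea that one-body operators and a single interaction can generate everything is familiar in quantum optics [15,16]. What has to be shown here is that the chiral primaries supply independent one-body operators for strands of each length and spin. The block decomposition in the Appendix is the standard tool for root-graded Lie algebras [17].

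Section 2 collects the CFT input and states an algebraic criterion. Sections 3 and 4 treat the untwisted and twisted generators, and Section 5 the stringy states. The criterion is proved in the Appendix.

## 2. Orbifold conformal field theory. Strands and zero modes

The seed theory is a compact unitary $(4,4)$ sigma model on $X$. Its chiral ring $V=H^*(X)$ has dimension $24$ for $K3$ and $(8|8)$ for $T^4$. The single-particle chiral primaries $O_n^\omega$ carry a cycle length $1\le n\le N$ and a homogeneous form $\omega\in V$. They have $h+\bar h=n-1+\frac12\deg\omega$. We omit the identity operator.

As in JMR, $A^\omega_{-n}$ is the mode of $O^\omega_n$ which raises $(L_0,\bar L_0)$ by $(h,\bar h)$, and $A_n^\omega$ is its conjugate. The algebra $\mathfrak g$ is the complex Lie superalgebra they generate under the graded commutator $[\ ,\ \}$.

We pass to the Ramond sector by spectral flow. The generators become zero modes, commuting with $L_0$ and $\bar L_0$. They therefore preserve each joint eigenspace, which we call a level. Levels are finite dimensional, and the lowest is $\mathcal H_N$. Since $\mathfrak g$ is closed under conjugation, each level is an orthogonal sum of irreducible subspaces.

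The untwisted generators of types $(2,0)$, $(0,2)$ and $(2,2)$ are the zero modes

$$
J^+,\qquad \bar J^+,\qquad Q=\Big(\sum_{I=1}^NJ_I^+\bar J_I^+\Big)_{0,0}. \tag{2.1}
$$

Thus $\mathfrak g$ contains $su(2)_L\oplus su(2)_R$, and in particular $q=J^3+\bar J^3$. The fermion parity is $(-1)^{2q}$. Every generator has nonzero $q$-charge and so is a commutator. It follows that

$$
\mathfrak g|_K\subset sl(K) \tag{2.2}
$$

for each finite-dimensional invariant subspace $K$.

### 2.1. The generators on strands

We use three standard properties of the orbifold. The rest of the derivation is linear algebra.

**(i) Strands.** A state is a graded-symmetrized collection of strands whose lengths add up to $N$ [18]. A strand of length $n$ carries a Ramond state of the seed with $L_0-\bar L_0\in n\mathbb Z$, and its energies are those of the seed divided by $n$.

The ground states of a strand form a copy $V_n$ of $V$. Choose a homogeneous orthonormal basis labelled by $\alpha$, with $\alpha=0$ the unit form. Then $\mathcal H_N$ is spanned by the monomials of total length $N$ in graded oscillators $b^\dagger_{n,\alpha}$, where

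$$
[b_{m,\alpha},b^\dagger_{n,\beta}\}=\delta_{mn}\delta_{\alpha\beta}. \tag{2.3}
$$

The NS vacuum corresponds to $(b^\dagger_{1,0})^N$.

**(ii) Untwisted generators.** Let $\phi$ be a seed primary of dimension $\Delta=h+\bar h$. On a strand of length $n$, the sum over copies is an integral over a circle $n$ times longer, and the conformal rescaling gives a factor $n^{-\Delta}$. So the zero mode of $\sum_I\phi_I$ is a one-body operator, acting on that strand as

$$
n^{1-\Delta}\,\phi_{0,0}. \tag{2.4}
$$

In particular $J^a$ and $\bar J^a$ act as in the seed, while $Q$ acts as $J^+\bar J^+/n$. On $V_n$, the generator $A^\omega_{-1}$ is a nonzero multiple of multiplication by $\omega$.

**(iii) Twisted generators.** A twist-$n$ operator affects only the strands which meet its cycle. If it turns $a$ strands into $a'$ strands through a cover of genus $g$, the Riemann–Hurwitz formula gives $a+a'=n+1-2g$. On $\mathcal H_N$ it is therefore a normal-ordered polynomial of degree at most $n+1$ in the oscillators.

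The lowest twist-two generator $\sigma=A^{1}_{-2}$ joins two strands or splits one:

$$
\sigma=\sum y^\gamma_{\alpha\beta}(m,n)\,b^\dagger_{m+n,\gamma}b_{m,\alpha}b_{n,\beta}
+\sum z_\gamma^{\alpha\beta}(m,n)\,b^\dagger_{m,\alpha}b^\dagger_{n,\beta}b_{m+n,\gamma}. \tag{2.5}
$$

The only fact we need about the coefficients is

$$
y^0_{00}(m,n)\neq0\qquad(m+n\le N). \tag{2.6}
$$

This follows by applying twice the operator product, computed in JMR, of two pure twists overlapping in one copy. All transpositions linking two given strands are related by rotations of those strands, so their contributions add. The same fact is explicit in the product of [5], where such a transposition merges two cycles carrying the unit form into one carrying the unit form.

### 2.2. A criterion for the full matrix algebra

Let $F$ be a finite-dimensional graded Hilbert space, and $S$ a set of homogeneous operators closed under conjugation. Let $\mathfrak l$ be the Lie superalgebra generated by $S$. Let $\mathcal A$ be the unital associative algebra generated by $S$, and assume that it contains the parity operator. Suppose there are even operators $e_{ik}$, $1\le i,k\le3$, with

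$$
e_{ij}e_{kl}=\delta_{jk}e_{il},\qquad e_{ik}^\dagger=e_{ki},\qquad
e_{ik}\in\mathfrak l\ \ (i\ne k),\qquad e_{ii}\,x\,e_{ii}=0\ \ (x\in S). \tag{2.7}
$$

*If $K\subset F$ is irreducible and $e_{11}\ne0$ on $K$, then for every $y\in sl(K)$ there is an element of $\mathfrak l$ which acts as $y$ on $K$ and as zero on all irreducible subspaces inequivalent to $K$.*

In our applications each $e_{ii}$ projects onto states with a single value of $q$. The last condition in (2.7) then holds because the generators are charged.

## 3. The algebra in the untwisted sector

### 3.1. The currents separate the strands

Say that a strand has type $\tau=(n,j,\bar j)$ if it has length $n$ and lies in a multiplet $W_\tau$ of spins $(j,\bar j)$. Call the type *spinning* if $j$ and $\bar j$ are both nonzero. Fix a finite set of types, and let $\mathfrak u$ be the Lie algebra generated on $\bigoplus_\tau W_\tau$ by the operators (2.1) and their conjugates. We show that

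$$
\mathfrak u\supset\bigoplus_{\tau\ \mathrm{spinning}}sl(W_\tau), \tag{3.1}
$$

where each summand acts as zero on all other types.

Consider first a single spinning type. Commuting $Q$ with $J^-$ and $\bar J^-$ gives

$$
T=\frac1n\,J^3\bar J^3\in\mathfrak u,\qquad (\mathrm{ad}\,T)^kJ^+=n^{-k}J^+(\bar J^3)^k .
$$

So $J^+f(\bar J^3)$ belongs to the algebra for every polynomial $f$. Let $P$ and $\bar P$ project onto $J^3=j$ and $\bar J^3=\bar j$. We obtain $J^+\bar P$, and likewise $P\bar J^+$. Commuting the latter with $\bar J^-$ gives $P\bar J^3$. Since $J^+P=0$,

$$
[P\bar J^3,\,J^+\bar P]=\bar j\,PJ^+\bar P\ \propto\ |j,\bar j\rangle\langle j-1,\bar j|, \tag{3.2}
$$

with a nonzero coefficient. Exchanging left and right gives $|j,\bar j\rangle\langle j,\bar j-1|$. Conjugates and commutators then give all off-diagonal matrix units on the three states

$$
|j,\bar j\rangle,\qquad |j-1,\bar j\rangle,\qquad |j,\bar j-1\rangle. \tag{3.3}
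$$

As $W_\tau$ is irreducible, the criterion shows that $\mathfrak u$ acts on it as $sl(W_\tau)$.

Now take all types together. The algebra $\mathfrak u$ is closed under conjugation and equals its commutator algebra, so it is semisimple. For each spinning $\tau$, exactly one simple ideal $\mathfrak u_\tau\cong sl(W_\tau)$ acts nontrivially on $W_\tau$.

Suppose $\mathfrak u_\tau=\mathfrak u_{\tau'}$. An automorphism of $sl(W)$ takes the defining representation to itself or to its dual, so $W_{\tau'}$ is equivalent to $W_\tau$ or to its dual. Restriction to $su(2)_L\oplus su(2)_R$ shows that the spins agree. Equality of

$$
\mathrm{tr}\,T^2=n^{-2}\,\mathrm{tr}\,(J^3\bar J^3)^2
$$

then shows that the lengths agree. Hence $\tau=\tau'$.

Finally, $Q$ is nonzero on each spinning type, so the ideal it generates contains every $\mathfrak u_\tau$. That ideal acts as zero on the non-spinning types, because $Q$ does. This proves (3.1).

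### 3.2. The algebra on ground states

Let all the untwisted generators act on $F=V_1\oplus\dots\oplus V_N$.

Each $V_n$ is irreducible. An invariant subspace is graded by $q$, so either it or its orthogonal complement contains the unit form, and the unit form generates $V_n$.

Each $V_n$ also contains the spin $(\frac12,\frac12)$ multiplet built on the unit form. By (3.1) there are operators satisfying (2.7) which are nonzero on $V_n$ and vanish on the other summands. The $V_n$ are therefore pairwise inequivalent. The criterion and (2.2) give

$$
\mathfrak g_{\rm untw}\big|_{\mathcal H_N}=\bigoplus_{n=1}^N sl(V_n)\cong
\begin{cases} sl(24)^{\oplus N}, & X=K3,\\[2pt] sl(8|8)^{\oplus N}, & X=T^4.\end{cases} \tag{3.4}
$$

This algebra is spanned by the bilinears $b^\dagger_{n,\alpha}b_{n,\beta}$ with $\alpha\neq\beta$, together with the supertraceless diagonal bilinears at each $n$. It acts faithfully on $\mathcal H_N$: the states with all strands of length one detect the first summand, and those with a single strand of length $n>1$ then detect the $n$-th.

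On untwisted states only $n=1$ contributes. The algebra of the fermionic quantum mechanics of JMR is thus $sl(8|8)$. They observed that the operator $\psi^4(\psi^\dagger)^4$ is never generated. The reason is that it projects onto a single state of $V$ and so has nonzero supertrace. Adjoining it gives $gl(8|8)$, as they suggested.

## 4. The algebra in the twisted sector

Give a generator of twist $n$ the weight $n-1$. Let $\mathfrak g^{(k)}$ be the span, on $\mathcal H_N$, of the nested commutators of total weight at most $k$. Then $\mathfrak g^{(0)}$ is the algebra (3.4), and $[\mathfrak g^{(k)},\mathfrak g^{(l)}\}\subset\mathfrak g^{(k+l)}$.

For a list $s$ of strands $(n,\alpha)$, with no odd entry repeated, write $b_s^\dagger$ for the product of its creation operators, $b_s$ for the conjugate, and $|s|$ for the number of strands. By a *vertex* with $r=|s|+|t|$ legs we mean an operator $b_s^\dagger b_t$, where $s$ and $t$ have the same total length $w\le N$ and no entry in common. The exact structure of the algebra follows from

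$$
b_s^\dagger b_t\in\mathfrak g^{(r-2)},\qquad\qquad b_s^\dagger b_t\notin\mathfrak g^{(r-3)}\quad(r\ge3). \tag{4.1}
$$

The first statement uses only $\sigma$, $\sigma^\dagger$ and the untwisted generators. The second allows generators of every twist.

### 4.1. Construction of the vertices

For $r=2$ the claim is contained in (3.4).

For $r=3$, decompose (2.5) under the diagonal elements of $\mathfrak g^{(0)}$. At each length, a monomial changes the occupation numbers by an integer vector indexed by $\alpha$. Two monomials have the same eigenvalues exactly when, at each length, their vectors differ by a multiple of the supertrace vector $(\pm1,\dots,\pm1)$. That vector has at least 16 nonzero entries, while two cubic monomials involve at most six oscillators. So the vectors must be equal, and they determine a monomial of (2.5).

Each monomial occurring in $\sigma$ therefore lies separately in $\mathfrak g^{(1)}$. By (2.6) this includes $b^\dagger_{m+n,0}b_{m,0}b_{n,0}$. Commuting with $b^\dagger_{m+n,\gamma}b_{m+n,0}$, $b^\dagger_{m,0}b_{m,\alpha}$ and $b^\dagger_{n,0}b_{n,\beta}$ changes the three labels to any desired values. This gives all joining vertices, and conjugation gives all splitting vertices.

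Next take $s=\{(w,\gamma)\}$ and $|t|\ge3$. Remove a shortest strand $(n,\alpha)$ from $t$, leaving a list $t'$ of total length $w'=w-n>n$. In the commutator

$$
\big[\,b^\dagger_{w,\gamma}\,b_{n,\alpha}\,b_{w',0}\,,\ b^\dagger_{w',0}\,b_{t'}\big\}
=b^\dagger_{w,\gamma}\,b_{n,\alpha}\,b_{t'} \tag{4.2}
$$

only one contraction is possible. By induction $b^\dagger_{w,\gamma}b_t\in\mathfrak g^{(|t|-1)}$, and the same holds for its conjugate.

Finally let $|s|,|t|\ge2$. The lists have no common entry and neither contains a strand of length $w$, so

$$
\big[\,b_s^\dagger\, b_{w,0}\,,\ b^\dagger_{w,0}\,b_t\big\}=b_s^\dagger b_t . \tag{4.3}
$$

The weight is $(|s|-1)+(|t|-1)=r-2$, as claimed.

For the lower bound, a generator of weight $k$ has degree at most $k+2$ in the oscillators, by (ii) and (iii). A graded commutator removes at least two oscillators. Hence every element of $\mathfrak g^{(k)}$ has degree at most $k+2$.

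Complete $s$ and $t$ to states of $\mathcal H_N$ by adding $N-w$ strands $(1,0)$ to each. The vertex has a nonzero matrix element between these two states. The absolute differences of their occupation numbers add up to $r$, so no polynomial of degree less than $r$ connects them. This completes the proof of (4.1).

### 4.2. Closure

The exclusion principle now makes the vertices with $w=N$ very simple. If $t$ has total length $N$, then $b_t$ annihilates every basis state of $\mathcal H_N$ except $|t\rangle$. So $b_s^\dagger b_t$ is a nonzero multiple of $|s\rangle\langle t|$.

Let $|*\rangle=b^\dagger_{N,0}|0\rangle$. It shares no strand with any other basis state, and every basis state has at most $N$ strands. By (4.1), $|*\rangle\langle t|$ and $|t\rangle\langle *|$ lie in $\mathfrak g^{(N-1)}$ for all $t\neq *$. Their graded commutators are

$$
\big[\,|s\rangle\langle *|\,,\ |*\rangle\langle t|\,\big\}=|s\rangle\langle t|-\delta_{st}\,(-1)^{F_s}\,|*\rangle\langle *| ,
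$$

where $(-1)^{F_s}$ is the parity of $|s\rangle$. Together these operators span $sl(\mathcal H_N)$.

On the other hand, $(b^\dagger_{1,\alpha})^N(b_{1,0})^N$, with $\alpha$ the top form, is a vertex with $2N$ legs. Using (2.2) and (4.1) we conclude that

$$
\boxed{\ \mathfrak g\big|_{\mathcal H_N}=\mathfrak g^{(2N-2)}=sl(\mathcal H_N),\qquad \mathfrak g^{(2N-3)}\ne sl(\mathcal H_N)\quad(N\ge2).\ } \tag{4.4}
$$

The dimensions of $\mathcal H_N$ are the coefficients of $\prod_n(1-p^n)^{-24}$ for $K3$, and of $\prod_n\big(\frac{1+p^n}{1-p^n}\big)^8$ for $T^4$. The first cases are:

| $N$ | $K3$ | $T^4$ |
|---|---|---|
| 1 | $sl(24)$ | $sl(8\vert 8)$ |
| 2 | $sl(324)$ | $sl(72\vert 72)$ |
| 3 | $sl(3200)$ | $sl(480\vert 480)$ |

Every chiral primary of higher twist, and every multi-particle chiral primary, therefore acts on $\mathcal H_N$ as a Lie polynomial in the generators of twist one and two. No weight independent of $N$ suffices for closure.

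### 4.3. The threshold in conformal dimension

Take $X=K3$ and $N\ge2$, and identify the chiral ring with $H^*(X^{[N]},\mathbb C)$ [5,6]. The theorem of [13,14] states that multiplication by degree-two classes, together with the Lefschetz duals, generates an algebra with complexification $so(25,\mathbb C)$. This algebra has degrees $-2,0,2$, and its pieces of degree $\pm2$ have dimension 23.

The operator $J^-+\bar J^-$ is the Lefschetz dual of $J^++\bar J^+$. Commuting it with $J^+$ gives $J^3$, so $J^-$ and $\bar J^-$ separately belong to this algebra. An antichiral primary is the lowest component of an $SU(2)_L\times SU(2)_R$ multiplet whose highest component is chiral. Its zero mode is therefore obtained from a chiral one by commutators with $J^-$ and $\bar J^-$. In particular the 23 chiral primaries with $h+\bar h=1$ and their conjugates span the pieces of degree $\pm2$.

The chiral generators used in Section 4.1 are these 23 operators and $Q$. Hence, with conjugates included,

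$$
\{h+\bar h=1\}\ \text{ generates }\ so(25,\mathbb C),\qquad
\{h+\bar h=1\}\cup\{Q\}\ \text{ generates }\ sl(\mathcal H_N). \tag{4.5}
$$

Geometrically, $Q$ is proportional to cup product with the degree-four class of subschemes meeting a fixed point. The Looijenga–Lunts–Verbitsky algebra and this one class generate all traceless endomorphisms of $H^*(X^{[N]},\mathbb C)$.

The result on $\mathcal H_N$ is not special to the orbifold point. By [19], the chiral ring of a $(4,4)$ theory is covariantly constant under a metric connection, along paths in moduli space where the theory is nonsingular and the number of chiral primaries does not jump. Parallel transport thus intertwines the generators and their conjugates. For both $K3$ and $T^4$, the chiral primaries with $h+\bar h\le2$ and their conjugates generate $sl(\mathcal H_N)$ at every point reached in this way.

### 4.4. Free fields and Hamiltonians

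Eliminate the strands $(1,0)$ by a Holstein–Primakoff transformation. Denote the remaining oscillators by $a^\dagger_{n,\alpha}$ and put $\mathcal N=\sum n\,a^\dagger_{n,\alpha}a_{n,\alpha}$. Then $\mathcal H_N$ is the free Fock space truncated to $\mathcal N\le N$.

For any list $s$ of these oscillators, of total length $w\le N$, (4.1) shows that the algebra contains

$$
B_s^\dagger=N^{-w/2}\,b_s^\dagger\,(b_{1,0})^w=a_s^\dagger\,f_w(\mathcal N)^{1/2},\qquad
f_w(\mathcal N)=\prod_{i=0}^{w-1}\Big(1-\frac{\mathcal N+i}{N}\Big). \tag{4.6}
$$

The second form follows because $b_{1,0}$ has occupation number $N-\mathcal N$. So every free creation operator, single- or multi-particle, is the leading term of an element of $\mathfrak g$, and the corrections are known to all orders. They are integer powers of $1/N$, and the zeros of $f_w$ impose the exclusion principle.

For $K3$, (4.4) says that every Hamiltonian on $\mathcal H_N$ is a constant plus an element of the algebra. For $T^4$ the algebra contains every supertraceless one. This includes the free and cubic Hamiltonians of JMR, truncated to $\mathcal N\le N$: the free part is $q+N$, the identity is supertraceless, and the cubic terms have no diagonal entries.

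For $K3$ the compact group is $SU(\dim\mathcal H_N)$. The coherent states, meaning the orbit of the vacuum, fill the whole projective space of $\mathcal H_N$. The untwisted generators alone give only a $\mathbb{CP}^{23}$.

## 5. The exclusion principle and stringy states

We now allow arbitrary excitations at the orbifold point. A *long string* is a state consisting of one strand of length $N$, as in the description of black holes in [20]. Let $K$ be an irreducible subspace of any level, and suppose that it is not orthogonal to all spinning long strings. We show that

$$
\boxed{\ \mathfrak g\big|_K=sl(K).\ } \tag{5.1}
$$

More precisely, let $F$ be any finite sum of levels containing $K$. Then each $y\in sl(K)$ is realized by an element of $\mathfrak g$ which vanishes on all irreducible subspaces of $F$ inequivalent to $K$.

Only finitely many strand types occur in $F$. Choose a spinning type $\tau=(N,j,\bar j)$ onto which $K$ has nonzero projection. By (3.1), $\mathfrak g$ contains one-body operators which act as $sl(W_\tau)$ on strands of type $\tau$ and annihilate all other strands occurring in $F$.

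A strand of length $N$ uses every copy of the seed, so no other strand can accompany it. Consequently

$$
F=(W_\tau\otimes M)\oplus F' \tag{5.2}
$$

for some multiplicity space $M$, and these one-body operators act as $y\otimes1$ on the first summand and as zero on $F'$. They therefore multiply as matrices on $W_\tau$. The matrix units on the three states (3.3) give operators $e_{ik}$ satisfying (2.7), with $S$ the set of all generators.

Products of elements of $sl(W_\tau)$ span $\mathrm{End}(W_\tau)$. So the projector onto $W_\tau\otimes M$ lies in the associative algebra $\mathcal A$ and preserves $K$. Thus $K$ contains a nonzero long string of type $\tau$. Applying $J^+$ and $\bar J^+$ gives one of highest weight, on which $e_{11}$ is the identity. The criterion and (2.2) now prove (5.1) and its refinement.

For $T^4$, any nonzero overlap with long strings suffices. The projection of $K$ onto long strings is invariant under the untwisted generators, which include the fermion zero modes. It contains a vector of definite weights $(m,\bar m)$ annihilated by the four lowering fermion modes. The raising modes then produce nonzero vectors of weights $(m+1,\bar m)$, $(m,\bar m+1)$ and $(m+1,\bar m+1)$. One of these four vectors has both weights nonzero, and so is spinning.

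Finally, (5.1) shows that $\mathfrak g$ is infinite dimensional for every $N$. Spectrally flow the seed ground state with $J^3=\bar J^3=\frac12$ by $k$ units on both sides. The result has $J^3=\bar J^3=k+\frac12$ and $L_0=\bar L_0$, so it is allowed on a strand of length $N$. It overlaps an irreducible subspace $K$ with

$$
\dim K\ge(2k+2)^2,
$$

and $sl(K)$ is a quotient of $\mathfrak g$. The algebra (1.1) seen by the chiral primaries is one of infinitely many such quotients.

## 6. Conclusions

On chiral primary states, the algebra of JMR is $sl(\mathcal H_N)$ at every finite $N$. The untwisted generators act independently on strands of each length. The twist-two generator then yields each vertex with $r$ legs at weight exactly $r-2$. The vertices which involve all $N$ copies have rank one, and they close the algebra at weight $2N-2$.

As an abstract algebra, $sl(\mathcal H_N)$ depends only on the number of chiral primaries. The dynamical information lies in how the generators sit inside it, and the filtration (4.1) is one exact expression of this.

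Among stringy states, every irreducible subspace that overlaps a spinning long string is again the defining representation of a special linear quotient. We have not computed the dimensions or multiplicities of these subspaces at excited levels. Nor have we determined the action on subspaces orthogonal to all spinning long strings, or the fate of (5.1) away from the orbifold point.

## Appendix

We prove the criterion of Section 2.2. Put $p_i=e_{ii}$ for $i=1,2,3$ and $p_0=1-p_1-p_2-p_3$. Call $p_i\mathcal Ap_k$ the block $(i,k)$.

The operators $p_1-p_2=[e_{12},e_{21}]$ and $p_2-p_3=[e_{23},e_{32}]$ belong to $\mathfrak l$. Their adjoint actions vanish on the diagonal blocks, and have the following pairs of eigenvalues on the others:

| block | $(1,2)$ | $(2,3)$ | $(1,3)$ | $(1,0)$ | $(2,0)$ | $(3,0)$ |
|---|---|---|---|---|---|---|
| eigenvalues | $(2,-1)$ | $(-1,2)$ | $(1,1)$ | $(1,0)$ | $(-1,1)$ | $(0,-1)$ |

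The transposed blocks have the opposite eigenvalues. These twelve pairs are distinct and nonzero, so every off-diagonal block of an element of $\mathfrak l$ lies in $\mathfrak l$. For $x\in S$, the last condition in (2.7) then gives $p_0xp_0\in\mathfrak l$ as well.

We use one multiplication rule. If $u,v\in\mathfrak l$ are homogeneous and lie in blocks $(i,j)$ and $(j,k)$ with $k\neq i$, then $vu=0$, so

$$
uv=[u,v\}\in\mathfrak l. \tag{A.1}
$$

Taking one factor to be an $e_{ik}$, we may change a nonzero index of an off-diagonal element of $\mathfrak l$ to any other nonzero index, provided the result is off-diagonal. Such moves connect the six off-diagonal positions with indices in $\{1,2,3\}$. Hence, for $x\in S$ and $k,l\in\{1,2,3\}$,

$$
p_0xp_0,\qquad p_0\,x\,e_{l2},\qquad e_{2k}\,x\,p_0,\qquad e_{2k}\,x\,e_{l3}\quad\in\ \mathfrak l . \tag{A.2}
$$

The last of these is zero when $k=l$.

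Call $y\in\mathcal Ap_1$ *good* if $p_0y\in\mathfrak l$ and $e_{2l}y\in\mathfrak l$ for $l=1,2,3$. By (A.1), a good element also has $e_{3l}y=e_{32}e_{2l}y\in\mathfrak l$. The element $p_1$ is good. If $y$ is good and $x\in S$, then

$$
\begin{aligned}
p_0\,xy&=(p_0xp_0)(p_0y)+\sum_{l=1}^3(p_0xe_{l2})(e_{2l}y),\\
e_{2k}\,xy&=(e_{2k}xp_0)(p_0y)+\sum_{l=1}^3(e_{2k}xe_{l3})(e_{3l}y).
\end{aligned} \tag{A.3}
$$

Every product on the right lies in $\mathfrak l$ by (A.1) and (A.2). So $xy$ is good, and by induction all of $\mathcal Ap_1$ is good. Thus $\mathfrak l$ contains the blocks $(0,1)$ and $(2,1)$. The moves above and conjugation then give

$$
p_i\,\mathcal A\,p_k\subset\mathfrak l\qquad\text{for all }i\ne k\text{ in }\{0,1,2,3\}. \tag{A.4}
$$

Since $\mathcal A$ is closed under conjugation, it is the direct sum of the algebras $\mathrm{End}(K)$ over inequivalent irreducible subspaces. Each summand acts as zero on the subspaces inequivalent to its own. The subspaces are graded because $\mathcal A$ contains the parity operator.

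If $e_{11}\ne0$ on $K$, then $p_1K$ and $p_2K$ are both nonzero. Choose a homogeneous basis of $K$ adapted to the $p_i$. By (A.4), $\mathfrak l$ contains every matrix unit $E_{ab}$ of the summand $\mathrm{End}(K)$ which connects two different subspaces $p_iK$. For $a\ne b$ in the same subspace, $E_{ab}=[E_{ac},E_{cb}\}$ with $c$ in another one. The elements $[E_{ab},E_{ba}\}$ span the supertraceless diagonal matrices. Hence $\mathfrak l$ contains the whole subalgebra $sl(K)$ of this summand, which is the assertion.
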